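# Exact adaptation to sparsity under arbitrary heteroscedastic Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a sparse vector from Gaussian observations with known, unequal variances. Cavalier and Reiß gave an adaptive estimator whose risk bound is twice the minimax risk for polynomially growing variances, and left open whether the factor 2 is necessary. We remove it with an explicit thresholding rule, which also improves the logarithmic term and tolerates unknown correlations. For independent noise we then determine the minimax risk for every variance profile. We prove that one estimator attains it, up to a factor $1+O((\log k/k)^{1/3})$, simultaneously at all sparsities $s\ge k$. This holds uniformly in the dimension and the variances, and it fails under arbitrarily weak correlation.

## 1. Setting and previous results

We observe
$$X_i=f_i+\sigma_iZ_i,\qquad i\in[n]=\{1,\dots,n\},$$
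where $Z$ is a centred Gaussian vector with unit variances. The numbers $w_i=\sigma_i^2$ are known and labelled so that
$$w_1\ge w_2\ge\dots\ge w_n>0 .$$
Let $\Sigma$ be the covariance of $X$, and let $\kappa\geq 1$ be the operator norm of the covariance of $Z$. Put $Y_i=X_i/\sigma_i$ and
$$\mathcal R(\delta,s)=\sup_{\|f\|_0\le s}E\|\delta(X)-f\|^2,\qquad R_\Sigma(s)=\inf_\delta\mathcal R(\delta,s).$$
For independent noise we write $R(s)$ for $R_\Sigma(s)$. The letters $c,C$ denote positive universal constants.

**Equal variances.** For independent noise with $w_i=1$ and $s=o(n)$, one has $R(s)\sim2s\log(n/s)$ [7, 14]. This constant is attained adaptively by FDR thresholding, penalised selection and SLOPE [1, 11, 13, 18, 19]. Empirical Bayes methods give exact adaptation on $\ell_p$ balls, including dense ones [12, 21]. Applying the sparse results to $Y$ gives the bound $2w_1s\log(n/s)$ for unequal variances. That bound ignores the position of the support and can have the wrong order.

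**Unequal variances.** The best adaptive result I know is due to Cavalier and Reiß [4], for independent noise. For $S=\{i_1<i_2<\dots\}$, let
$$\operatorname{Pen}(S)=2\sum_{j=1}^{|S|}w_{i_j}\Big(\log\frac{en}{j}+\frac{L_0}{j}\Big),\qquad L_0=\log_+(nw_1),$$
and let $r(f)=\sum_i\min(f_i^2,w_i)$. Their Theorem 2.2 implies, for $0<\delta<1$, the risk bound
$$(1+\delta)\min_S\big\{\|f_{S^c}\|^2+2\operatorname{Pen}(S)\big\}+\frac2\delta r(f)+4\sqrt2\min(1/n,w_1). \tag{1}$$
Let $w_f$ be the largest variance on the support of $f$. If $\|f\|_0\le s$, $s\to\infty$ and $s/n\to0$, their Theorem 3.1 gives
$$(4+o(1))\,w_f\big(s\log(n/s)+L_0\log s\big)+4\sqrt2\min(1/n,w_1). \tag{2}$$

For known $s$, they give entropy-type minimax bounds in a regime where every coordinate has vanishing prior probability of being nonzero. They deduce $R(s)\sim2w_1s\log(n/s)$ for polynomially growing variances. They leave open the factor 2 lost in (2) and the extension to dependent noise.

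Related work treats rates in inverse problems [15], detection [6], weighted linear functionals [20], and variances bounded above and below [2].

## 2. New results

### 2.1 An explicit estimator

Fix $L\ge0$; the choice $L=0$ requires no tuning. For integers $i,k\geq 1$ define
$$t(i,k)=3+\sqrt{2\,[\log(i/k)+L/k]_+},$$
which is nonincreasing in $k$. With $\min\emptyset=\infty$, set
$$d_i=\min\{k\ge1:|Y_i|>t(i,k)\},\qquad K_i=\max\big\{k\ge0:\#\{l\le i:d_l\le k\}\ge k\big\}.$$
The estimator is
$$\hat S=\{i:d_i\le K_i\},\qquad \hat f_i=X_i\mathbf 1\{i\in\hat S\}. \tag{3}$$

The count $K_i$ has the form used in the online Benjamini–Hochberg procedure [9, 10]. Here the weights $1/i$ are not summable, coordinates arrive in order of decreasing variance, and decisions are never revised. The rule takes $O(n\log n)$ operations: find each $d_i\le n$ by bisection, and keep the numbers $\#\{l\le i:d_l\le k\}-k$ in a segment tree.

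For $S=\{i_1<i_2<\dots\}$ put
$$H_L(S)=\sum_{j=1}^{|S|}w_{i_j}\Big(\log\frac{e\,i_j}{j}+\frac Lj\Big),\qquad W(S)=\sum_{i\in S}w_i .$$

**Theorem 1.** For every $f$, every variance profile and every correlation structure,
$$E\|\hat f-f\|^2\le\min_{S\subseteq[n]}\Big\{\|f_{S^c}\|^2+2H_L(S)+12\sqrt{H_L(S)\,r(f)}\Big\}+Cr(f)+\Delta,$$
where $\Delta=C\kappa w_1e^{-L/(8\kappa)}$. For independent noise one may take $\Delta=w_1e^{-L}$.

Since $2H_{L_0}(S)\le\operatorname{Pen}(S)$, this halves the complexity term of (1). It also replaces $n$ by the variance rank $i_j$.

In the setting of (2), take $L=L_0$, let $S$ be the support of $f$, and use $r(f)\le sw_f$. This gives
$$E\|\hat f-f\|^2\le(2+o(1))\,w_f\big(s\log(n/s)+L_0\log s\big)+\min(1/n,w_1).$$
So the constant 4 in (2) becomes 2, with no additional assumption.

The rule does not use the correlations. For unit variances, $L=0$ and $s=o(n)$, its risk is at most $(2+o(1))s\log(n/s)$ whenever $\kappa=o(s\log(n/s))$.

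### 2.2 The minimax rate and the sparse constant

For $1\le s\le n$ and $x\ge1$ define
$$\Psi(s)=\sum_{j=1}^s\ \max_{j\le i\le n}w_i\log\frac{ei}{j},\qquad W_s=\sum_{j=1}^sw_j,\qquad \omega(x)=\sqrt{\frac{\log(ex)}{x}}.$$
Note that $\Psi(s)\ge W_s$, and that $\omega$ decreases from 1 to 0.

**Theorem 2.** Let the noise be independent, and take $L=0$.

(a) For all $n$, $w$ and $s$, with $\Lambda=\Psi(s)/W_s$,
$$2\Psi(s)\big(1-C\omega(\Lambda)\big)\le R(s)\le\mathcal R(\hat f,s)\le2\Psi(s)\big(1+C\Lambda^{-1/2}\big).$$
Moreover $R(s)\ge c\Psi(s)$.

(b) Let $S=\{i_1<\dots<i_s\}$, $0<\eta\le1$ and $x=H_0(S)/W(S)$. Let $\Theta$ consist of the vectors supported in some set $\{l_1,\dots,l_s\}$ with $(1-\eta)i_j<l_j\le i_j$ for all $j$. The minimax risk over $\Theta$ is at least
$$2H_0(S)\Big(1-C\omega(x)-\frac{\log(1/\eta)}{x}\Big).$$

Thus (3) is always rate optimal. It is asymptotically minimax whenever $\Lambda\to\infty$, even for bounded $s$. Part (b) shows that, when $x\to\infty$, the cost $2H_0(S)$ remains even if each rank $i_j$ is revealed up to a fixed small relative error.

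**Examples.**

1. If $w_i=(n+1-i)^\beta$ with $\beta>0$, and $s=o(n)$, then $R(s)\sim2w_1s\log(n/s)$. This value from [4] is now attained adaptively.

2. Let $w_i=\exp\{(n+1-i)^\beta\}$ with $0<\beta<1$. Put $D=n^{1-\beta}$ and suppose $s=o(D)$. Then $R(s)\sim2w_1s\log(D/s)$. For the upper bound on $\Psi$, use $w_i\le w_1e^{-\beta(i-1)/D}$. For the lower bound, take $i=\lceil\varepsilon D\rceil$ and let $\varepsilon\downarrow0$.

3. If $w_i=i^{-\beta}$ with $0<\beta<1$, then $R(s)\asymp_\beta s^{1-\beta}$ for all $s\le n$. The worst case of (2) has order at least $s\log(n/s)$.

### 2.3 The exact constant in every regime

In Example 3, and in dense problems, $\Lambda$ stays bounded and Theorem 2 does not give the constant. To cover these cases we use Bickel's one-dimensional function [3]. For one observation from $N(\theta,1)$ and $0\le\alpha\le1$, let
$$M(\alpha)=\inf_\delta\Big\{(1-\alpha)E_0\delta^2+\alpha\sup_\theta E_\theta(\delta-\theta)^2\Big\},$$
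where $\delta$ ranges over rules with bounded risk. For real $s\ge0$ define
$$B(s)=\sup\Big\{\sum_iw_iM(\alpha_i):\ \alpha\in[0,1]^n,\ \sum_i\alpha_i\le s\Big\}.$$

**Theorem 3.** Let the noise be independent, and let $n$ and $w$ be arbitrary.

(a) For $1\le s\le n$,
$$\max\Big\{\frac18,\ 1-\frac{2+\sqrt{\log s}}{\sqrt s}\Big\}B(s)\le R(s)\le B(s).$$

(b) For every $2\le k\le n$ there is one estimator $\tilde f$ such that
$$\mathcal R(\tilde f,s)\le\Big(1+C\Big(\frac{\log k}{k}\Big)^{1/3}\Big)R(s)\qquad\text{for all }k\le s\le n .$$

The lower limit $k$ may tend to infinity arbitrarily slowly. Unlike (3), $\tilde f$ depends on $k$ and is not in closed form. I do not claim that the exponent $1/3$ is optimal.

The last result shows how far exact adaptation extends to a known non-diagonal covariance.

**Theorem 4.**

(a) For every known $\Sigma$ there is one estimator $\bar f$ such that
$$\mathcal R(\bar f,s)\le\big(1+C\omega(R_\Sigma(s)/\|\Sigma\|)\big)R_\Sigma(s)\qquad\text{whenever }R_\Sigma(s)\ge\|\Sigma\|.$$

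(b) For every $\rho\in(0,1)$ there is $c_\rho>0$ with the following property. For every $k\geq 1$ there are $n>k$ and a covariance $\Sigma$, whose correlation matrix has spectrum in $[1-\rho,1+\rho]$, such that every estimator satisfies
$$\max_{s\in\{k,n\}}\frac{\mathcal R(\delta,s)}{R_\Sigma(s)}\ge1+c_\rho .$$

If the correlation spectrum lies in $[1/A,A]$, then $\|\Sigma\|\le Aw_1$. Also $R_\Sigma(s)\ge R(s)/A$, because adding independent noise cannot lower a minimax risk. For fixed $A$, part (a) therefore gives exact adaptation whenever $\Psi(s)/w_1\to\infty$. Part (b) shows that independence cannot be dropped from Theorem 3(b).

## 3. Proof of Theorem 1

We use summation by parts, with $w_{n+1}=0$:
$$\sum_iw_ia_i=\sum_{m=1}^n(w_m-w_{m+1})\sum_{i\le m}a_i. \tag{4}$$
The coefficients $w_m-w_{m+1}$ are nonnegative and sum to $w_1$.

**Lemma 5 (discarded coordinates).** For every realisation, every $S$ and every $D\subseteq S\setminus\hat S$,
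$$\|X_D\|\le\sqrt{2H_L(S)}+3\sqrt{W(D)}.$$

*Proof.* For each $k\ge1$, fewer than $k$ elements of $D$ have $d_i\le k$. Otherwise the largest such element $i$ would satisfy $K_i\ge k\ge d_i$, and so would lie in $\hat S$.

Order $D$ by nondecreasing $d_i$, and let $\nu(i)$ be the position of $i$. Then $d_i>\nu(i)$, which means $|Y_i|\le t(i,\nu(i))$.

Put $a_i=\log(i/\nu(i))+L/\nu(i)$ and $D_+=\{i\in D:a_i>0\}$. By the triangle inequality, it suffices to show that $\sum_{i\in D_+}w_ia_i\le H_L(S)$.

Fix $m$, and let $p=|D_+\cap[m]|$ and $q=|S\cap[m]|$. A product of $h$ distinct positive integers is at least $h!$. Apply this to the values of $\nu$ on $D_+\cap[m]$, and to the elements of $(S\setminus D_+)\cap[m]$. This gives
$$\sum_{i\in D_+\cap[m]}a_i\le\log\frac{i_1\cdots i_q}{p!\,(q-p)!}+\sum_{j\le q}\frac Lj\le\sum_{j\le q}\Big(\log\frac{2i_j}{j}+\frac Lj\Big),$$
where the last step uses $\binom qp\le2^q$. Now apply (4). ∎

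For correlated noise we use the inequality of Chen, Dafnis and Paouris [5, Theorem 1(i)]. If $\operatorname{Cov}(Z)\le\kappa I$ and the $g_i\ge0$ are measurable, then
$$E\prod_ig_i(Z_i)\le\prod_i\big(Eg_i(Z_i)^\kappa\big)^{1/\kappa}. \tag{5}$$
Take $g_i=e^{uh_i}$ with $h_i$ bounded, and expand the logarithm of each side to second order at $u=0$. This gives
$$\operatorname{Var}\sum_ih_i(Z_i)\le\kappa\sum_i\operatorname{Var}h_i(Z_i). \tag{6}$$
By truncation, (6) holds for all square-integrable $h_i$.

**Lemma 6 (false selections).** Let $T=\{i:|f_i|>\sigma_i\}$. Then
$$E\sum_{i\in\hat S\setminus T}w_iZ_i^2\le CW(T)+\Delta .$$

*Proof.* For $k\ge1$ put $\lambda_k=ke^{-L/k}$ and
$$I_{ik}=\mathbf 1\{|Z_i|>t(i,k)-1\},\qquad N_k=\sum_iI_{ik},\qquad Q_k=\sum_iZ_i^2I_{ik}.$$
Set $N_0=Q_0=0$. Both $N_k$ and $Q_k$ are nondecreasing in $k$.

The inequality $|z|>t(i,k)-1$ forces $|z|>2$ and $i<\lambda_ke^{(|z|-2)^2/2}$. Let $\varphi$ be the standard normal density. For $p\in\{0,2,4\}$, summing over $i$ under the integral gives
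$$\sum_iE|Z_i|^pI_{ik}\le c_p\lambda_k,\qquad c_p=2\varphi(2)\int_0^\infty(2+u)^pe^{-2u}\,du. \tag{7}$$
In particular $c_0=\varphi(2)<0.054$ and $c_2=6.5\,c_0$.

Fix $m$, and write
$$s_m=|T\cap[m]|,\qquad K=K_m,\qquad F_m=\sum_{i\in(\hat S\setminus T)\cap[m]}Z_i^2 .$$
If $i\notin T$ and $d_i\le k$, then $I_{ik}=1$. Since $K_i\le K$ for $i\le m$, it follows that
$$F_m\le Q_K,\qquad K\le s_m+N_K. \tag{8}$$
So either $K\le2s_m$, or $K\ge1$ and $N_K\ge K/2$. In the second case, round $K$ up to a power of two. Hence
$$F_m\le Q_{2s_m}+\sum_{k=1,2,4,\dots}Q_k\mathbf 1\{N_k\ge k/4\}.$$

By (5) and (7), $Ee^{uN_k/\kappa}\le\exp(e^uc_0\lambda_k/\kappa)$. Choose $u=\log4+L/k$. Since $\frac14\log4-4c_0>\frac18$, Markov's inequality gives
$$P(N_k\ge k/4)\le e^{-(k+2L)/(8\kappa)}.$$
By (6) and (7), $EQ_k^2\le C(k^2+\kappa k)$. The Cauchy–Schwarz inequality now yields
$$EF_m\le Cs_m+Ce^{-L/(8\kappa)}\sum_{k=1,2,4,\dots}\big(k+\sqrt{\kappa k}\big)e^{-k/(16\kappa)}\le Cs_m+C\kappa e^{-L/(8\kappa)}. \tag{9}$$
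Together with (4), this proves the general bound.

Suppose now that the noise is independent. If $s_m\ge1$, then (9) gives $EF_m\le Cs_m$. If $s_m=0$, then (8) gives $N_K\ge K$. Independence and a union bound over sets of $k-1$ other coordinates give
$$EF_m\le\sum_{k\ge1}E\,Q_k\mathbf 1\{N_k\ge k\}\le\sum_{k\ge1}c_2\lambda_k\frac{(c_0\lambda_k)^{k-1}}{(k-1)!}\le\frac{c_2\,e^{-L}}{(1-ec_0)^2}\le e^{-L}.$$
Here we used $\lambda_k^k=k^ke^{-L}$ and $k^k/k!\le e^{k-1}$. Thus $EF_m\le Cs_m+e^{-L}$ for all $m$, and (4) finishes the proof. ∎

*Proof of Theorem 1.* Fix $S$, and let $D=(S\cap T)\setminus\hat S$ and $\xi=X-f$. Then
$$\|\hat f-f\|^2\le\|f_{S^c}\|^2+\|f_D\|^2+\big(\|f_{T^c}\|^2+\|\xi_T\|^2\big)+\|\xi_{\hat S\setminus T}\|^2 .$$
The bracket has expectation $r(f)$, and $W(T)\le r(f)$. Since $\|f_D\|\le\|X_D\|+\|\xi_T\|$, Lemma 5 and Minkowski's inequality give
$$E\|f_D\|^2\le\Big(\sqrt{2H_L(S)}+4\sqrt{r(f)}\Big)^2 .$$
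Lemma 6 bounds the last term. Expand the square and use $8\sqrt2<12$. ∎

## 4. Proof of Theorem 2

**Upper bound.** Apply Theorem 1 with $S$ the support of $f$. Then $H_0(S)\le\Psi(s)$, $r(f)\le W_s$ and $w_1\le W_s$, which gives the upper bound in (a).

**Lower bound.** We prove (b) more generally, for any integers $j\le i_j\le n$, not necessarily distinct or increasing. Put
$$\ell_j=\log(ei_j/j),\qquad H=\sum_jw_{i_j}\ell_j,\qquad V=\sum_jw_{i_j},\qquad x=H/V\geq 1 .$$
We use the classical prior with one spike per block [14, Ch. 8], with block sizes fitted to the ranks.

*Step 1: disjoint blocks.* The function $g(z)=z/(2+\log z)^2$ increases on $[1,\infty)$. For every integer $b\ge1$,
$$\sum_{j=1}^bg(b/j)\le\int_0^bg(b/u)\,du=b/2 .$$
Let $m_j=\lfloor\eta g(i_j/j)\rfloor$, and let $A_j$ be the set of integers in $((1-\eta)i_j,i_j]$.

Take a nonempty $J\subseteq[s]$ and put $b=\max_{j\in J}i_j$. Every $j\in J$ satisfies $j\le i_j\le b$, so
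$$\sum_{j\in J}m_j\le\eta b/2\le\Big|\bigcup_{j\in J}A_j\Big| .$$
By Hall's marriage theorem there are disjoint blocks $G_j\subseteq A_j$ with $|G_j|=m_j$.

*Step 2: one block.* Consider $m$ standardised observations. Put $y=\sqrt{2\log(m\vee1)}$ and fix $u>0$. We claim that some prior with at most one nonzero mean has Bayes risk, for unweighted squared loss, at least
$$y^2-2uy-2y^2e^{-u^2/2}. \tag{10}$$

This is trivial if $y\le u$. Otherwise, place the value $\mu=y-u$ at a uniformly random position $I$. Let $p_l$ be the posterior probability that $I=l$. The Bayes risk equals $\mu^2(1-E\sum_lp_l^2)=\mu^2(1-Ep_I)$. Changing measure to the zero mean vector gives
$$Ep_I\le P(Y_I>y)+\frac1m\sum_lE_0\big[p_l\,e^{\mu Y_l-\mu^2/2}\mathbf 1\{Y_l\le y\}\big]\le e^{-u^2/2}+\frac{e^{\mu y-\mu^2/2}}m=2e^{-u^2/2}.$$
This proves (10).

*Step 3: summation.* Use these priors independently on the blocks, for the standardised means $f_i/\sigma_i$. Set all other means to zero. The resulting prior is supported in $\Theta$, and every variance on $G_j$ is at least $w_{i_j}$.

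Since $\max(\lfloor z\rfloor,1)\ge z/2$, the numbers $y_j^2=2\log(m_j\vee1)$ satisfy
$$2\ell_j-2\log(1/\eta)-C\log(1+\ell_j)\le y_j^2\le2\ell_j .$$
Take $u^2=2\log(ex)$ and sum (10) with weights $w_{i_j}$. By Jensen's inequality, the Bayes risk is at least
$$2H-2V\log(1/\eta)-CV\log(1+x)-4\sqrt{HV\log(ex)}-\frac{4H}{ex}.$$
Each of the last three terms is at most $CH\omega(x)$. This proves (b).

For (a), take $\eta=1$ and let $i_j$ attain the $j$-th maximum in $\Psi(s)$. Then $H=\Psi(s)$ and $V\le W_s$, so $x\ge\Lambda$. This gives the first lower bound.

Restricting to vectors supported in $[s]$ gives $R(s)\ge W_s$. Use this for bounded $\Lambda$, and the first lower bound for large $\Lambda$, to get $R(s)\ge c\Psi(s)$. ∎

## 5. Aggregation over cones

The next lemma combines Gaussian sample cloning [17] with exponential weights [8, 16]. Sparsity classes are cones, that is, they are invariant under positive scaling. Because of this, cloning costs only a factor $1+\varepsilon$. Write $\mathcal R(\delta,\Theta)$ for the maximal risk over $\Theta$.

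**Lemma 7.** Let $X\sim N(f,\Sigma)$, with $\Sigma$ known and $\|\Sigma\|\le v$. Let $\Theta_1\subseteq\dots\subseteq\Theta_J$ be cones whose minimax risks are at most $\rho_1\le\dots\le\rho_J$. There is one estimator $\delta$ such that, for all $s$,
$$\mathcal R(\delta,\Theta_s)\le\rho_s+C\sqrt{v(\rho_s+v)\log(2+\rho_s/v)} .$$

*Proof. Step 1.* Take finitely many estimators $\delta_l$, weights $\pi_l>0$ with $\sum_l\pi_l\le1$, and $0<\varepsilon\le1$. We construct $\delta$ such that, for every $l$ and every cone $\Theta$,
$$\mathcal R(\delta,\Theta)\le(1+\varepsilon)\mathcal R(\delta_l,\Theta)+\beta\log(1/\pi_l),\qquad\beta=8v/\varepsilon. \tag{11}$$

Draw $\zeta\sim N(0,\Sigma)$ independently of $X$. The vectors $X'=X+\sqrt\varepsilon\,\zeta$ and $X''=X-\zeta/\sqrt\varepsilon$ are independent and have mean $f$. Their covariances are $(1+\varepsilon)\Sigma$ and $\Gamma=(1+1/\varepsilon)\Sigma$, and $4\|\Gamma\|\le\beta$.

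Set $g_l=\sqrt{1+\varepsilon}\,\delta_l(X'/\sqrt{1+\varepsilon})$. On a cone $\Theta$, its risk is at most $(1+\varepsilon)\mathcal R(\delta_l,\Theta)$.

Condition on $X'$. Define probabilities $p_l\propto\pi_l\exp(-\|X''-g_l\|^2/\beta)$, and let
$$\bar g=\sum_lp_lg_l,\qquad A=\sum_lp_l(g_l-\bar g)(g_l-\bar g)^\top .$$
The function $\bar g$ of $X''$ is bounded and smooth, with Jacobian $2A/\beta$. Stein's identity gives
$$E\|\bar g-f\|^2+\operatorname{tr}\Gamma=E\Big[\sum_lp_l\|X''-g_l\|^2-\operatorname{tr}A+\frac4\beta\operatorname{tr}(\Gamma A)\Big]\le E\sum_lp_l\|X''-g_l\|^2 .$$
Since $\sum_hp_h\log(p_h/\pi_h)\ge0$, for every $l$ we have
$$\sum_hp_h\|X''-g_h\|^2\le-\beta\log\sum_h\pi_he^{-\|X''-g_h\|^2/\beta}\le\|X''-g_l\|^2+\beta\log(1/\pi_l).$$
Therefore the conditional risk of $\bar g$ is at most $\|g_l-f\|^2+\beta\log(1/\pi_l)$. Integrating over $X'$ gives (11) for $\bar g$. Averaging over $\zeta$ removes the randomisation and does not increase the risk.

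*Step 2.* Put $l(s)=\lfloor\rho_s/v\rfloor+1$. For each value $l$ that occurs, choose $\delta_l$ with risk at most $lv$ on the largest cone having $l(s)=l$. This is possible because $\rho_s<lv$.

Start with the zero estimator. At stage $j=0,1,\dots$, apply Step 1 with $\varepsilon_j=2^{-j}\sqrt{j+1}$ to:

- the current estimator, with weight $1-4^{-j-1}$;
- each $\delta_l$ with $4^j\le l<4^{j+1}$, with weight $16^{-j-1}$.

Stop when all the $\delta_l$ have been used.

Suppose $l=l(s)$ enters at stage $j$. After that stage, the risk on $\Theta_s$ is at most $(1+\varepsilon_j)lv+Cv2^j\sqrt{j+1}$. Each later stage $h$ multiplies this bound by $1+\varepsilon_h$ and adds at most $Cv2^{-h}$. Since $\prod_{h\ge j}(1+\varepsilon_h)\le1+C\varepsilon_j$, the final risk is at most
$$lv+Cv2^j\sqrt{j+1}\le lv+Cv\sqrt{l\log(l+1)} .$$
The lemma follows from $lv\le\rho_s+v$. ∎

## 6. Proof of Theorem 3

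The function $M$ is an infimum of affine functions, so it is concave. It satisfies $M(0)=0$ and $M(1)=1$. Hence
$$B(ts)\ge tB(s)\quad(0\le t\le1),\qquad B(s)\ge W_s. \tag{12}$$
We use the one-dimensional minimax theorem ([3]; [14, Chs. 4 and 8]). If $b(\pi)$ denotes the Bayes risk of a prior $\pi$ in the model $N(\theta,1)$, then
$$M(\alpha)=\sup\{b(\pi):\pi(\{0\})\ge1-\alpha\}. \tag{13}$$

**Upper bound in (a).** Let $\mathcal K\subset\mathbb R^2$ consist of the pairs $(a,a')$ for which some scalar rule has risk at most $a$ at zero and at most $a'$ everywhere. Averaging rules shows that $\mathcal K$ is convex.

The set of $\alpha$ in the definition of $B(s)$ is compact and convex. Sion's minimax theorem therefore gives
$$B(s)=\inf_{(a_i,a_i')_i\in\mathcal K^n}\ \max_\alpha\ \sum_iw_i\big[(1-\alpha_i)a_i+\alpha_ia_i'\big].$$
Apply the corresponding scalar rules to the $Y_i$ and multiply by $\sigma_i$. The risk at an $s$-sparse $f$ is at most the displayed sum with $\alpha_i=\mathbf 1\{f_i\ne0\}$. Thus $R(s)\le B(s)$.

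**Lower bound in (a).** Draw the $f_i/\sigma_i$ independently from priors $\pi_i$. Put $\mathcal B=\sum_iw_ib(\pi_i)$, which is finite, and $N=\|f\|_0$. We first prove
$$R(s)\ge\big(1-2P(N\ge s)\big)\mathcal B. \tag{14}$$

Given $X$, draw an independent copy $f'$ of $f$ from the posterior. The pairs $(f_i,f_i')$ are independent over $i$, and $E\|f-f'\|^2=2\mathcal B$. Let $A=\{\|f\|_0\le s\}$ and $A'=\{\|f'\|_0\le s\}$.

Take an estimator $\delta$ with $\mathcal R(\delta,s)<\infty$, and put $U=\mathbf 1_A(f-\delta)$ and $U'=\mathbf 1_{A'}(f'-\delta)$. These are conditionally independent and identically distributed given $X$, so $E\langle U,U'\rangle\ge0$. Hence
$$E\,\mathbf 1_{A\cap A'}\|f-f'\|^2=E\big[\mathbf 1_{A'}\|U\|^2+\mathbf 1_A\|U'\|^2-2\langle U,U'\rangle\big]\le2\mathcal R(\delta,s).$$

For each $i$, the event $A^c$ implies that at least $s$ coordinates of $f$ other than $i$ are nonzero. The latter event is independent of $(f_i,f_i')$. Summing over $i$ gives
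$$E\,\mathbf 1_{A^c}\|f-f'\|^2\le2\mathcal B\,P(N\ge s).$$
The same bound holds for the complement of $A'$. Adding the three bounds proves (14).

If $EN\le s/4$, then $P(N\ge s)\le1/4$. By (12)–(14), $R(s)\ge B(s/4)/2\ge B(s)/8$.

If $EN\le(1-t)s$ with $0\le t<1$, Chernoff's bound gives
$$P(N\ge s)\le\big((1-t)e^t\big)^s\le e^{-st^2/2}.$$
For $s\geq4$, choose $t=\sqrt{(\log s)/s}$ to obtain $R(s)\ge(1-t)(1-2/\sqrt s)B(s)$. For $s<4$ the second term in the maximum is negative. This proves (a).

**Proof of (b).** Let $m=\lceil k^{2/3}(\log k)^{1/3}\rceil$, so that $m\le k$. If $m=n$, only $s=n$ is in question, and $X$ is minimax. Assume from now on that $m<n$.

Estimate the first $m$ coordinates by $X_1,\dots,X_m$, at total risk $W_m$. Let $B'$ be the function $B$ for the remaining coordinates. Setting $\alpha_1=\dots=\alpha_m=1$ and using (12) shows that, for $s\ge k$,
$$W_m+B'(s)\le B(s+m)\le(1+m/k)B(s). \tag{15}$$

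Put $v=B(k)/m$. Then $v\ge W_m/m\ge w_{m+1}$. By (a), we may apply Lemma 7 to the remaining coordinates with $\rho_s=B'(s)$.

For $s\ge k$ we have $B'(s)\le B(s)$ and $B(s)/v\ge m$. The remainder in Lemma 7 is therefore at most $CB(s)\omega(m)$. With (15), the combined estimator satisfies
$$\mathcal R(\tilde f,s)\le\Big(1+\frac mk+C\omega(m)\Big)B(s)\le\Big(1+C\Big(\frac{\log k}k\Big)^{1/3}\Big)B(s).$$
Finally, (a) gives $B(s)\le(1+C\sqrt{(\log k)/k})R(s)$ for all $s\ge k$. ∎

## 7. Proof of Theorem 4

Part (a) is Lemma 7 with $\rho_s=R_\Sigma(s)$.

For (b), let $n=d+1$, $w_1=1$ and $w_2=\dots=w_n=d^{-2}$. Let $G,Z_2,\dots,Z_n$ be independent standard normal variables, and put
$$U=d^{-1/2}\sum_{i\ge2}Z_i,\qquad Z_1=\rho U+\sqrt{1-\rho^2}\,G .$$
The eigenvalues of the correlation matrix are $1$ and $1\pm\rho$. We fix $k$ and let $d\to\infty$.

*The two minimax risks.* The estimator $X$ gives $R_\Sigma(n)\le1+1/d$.

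For $k$-sparse $f$, let $\psi$ be the projection onto $[-d^{1/4},d^{1/4}]$. Estimate $f_i$ by $X_i$ for $i\ge2$, and estimate $f_1$ by $X_1-\rho d^{-1/2}\sum_{i\ge2}\psi(Y_i)$. The error in the first coordinate is
$$\sqrt{1-\rho^2}\,G+\rho d^{-1/2}\sum_{i\ge2}\big(Z_i-\psi(Y_i)\big).$$
The summands with $f_i=0$ are independent and centred, with variance $o(1)$. There are at most $k$ other summands, each of $L^2$ norm at most $1+d^{1/4}$. Hence $R_\Sigma(k)\le1-\rho^2+o(1)$.

*A mixed prior.* It is known that $M(\alpha)\sim2\alpha\log(1/\alpha)$ as $\alpha\to0$ [3, 7]. By (13), we can therefore fix $\alpha$ and a prior $\pi$ with $\pi(\{0\})\ge1-\alpha$ and $b(\pi)>\alpha$.

Draw $\theta\sim\pi$ and $a\sim N(0,d)$ independently. Set $f_1=a+\rho\theta$ and $f_i=\sigma_i\theta/\sqrt d$ for $i\ge2$. The data are equivalent to
$$\bar Y=d^{-1/2}\sum_{i\ge2}Y_i=\theta+U,\qquad X_1-\rho\bar Y=a+\sqrt{1-\rho^2}\,G,$$
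together with independent pure noise. The Bayes risk for $f_1$ is therefore $1-\rho^2+\rho^2b(\pi)-o(1)$.

With probability at least $1-\alpha$, the vector $f$ is 1-sparse. An estimator whose two risk ratios are at most $q$ thus has integrated risk at most $q(1-\rho^2+\rho^2\alpha+o(1))$. It follows that
$$q\ge\frac{1-\rho^2+\rho^2b(\pi)}{1-\rho^2+\rho^2\alpha}-o(1).$$
The fraction exceeds 1 and does not depend on $k$. ∎
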